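\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\pos}{\mathbb{R}_{>0}}
\newcommand{\trop}{\mathbb{R}^{\mathsf{T}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Earthquake theorem of arbitrary type]{Earthquake theorem for cluster algebras of arbitrary type}
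\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a cluster earthquake map for every skew-symmetrizable mutation class, extending the one that Asaka, Ishibashi and Kano defined in finite type. It is obtained by evaluating the cluster scattering diagram at positive real points. Its base points range over a canonical non-empty open set, where the theta functions converge and cannot all be decreased. We prove the earthquake theorem at each of these points: the earthquake map is a volume-preserving bi-Lipschitz homeomorphism from the tropical cluster $\X$-variety onto the positive one. In finite type every base point is allowed. In general some must be excluded: for a quiver with four vertices we find a base point at which no continuous extension of the earthquakes along the cluster cones is injective. We also obtain an equivariant trivialization of the tangent bundle over the set of base points, and shear coordinates that linearize the earthquake flow.
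\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Earthquakes on surfaces and on cluster varieties}
A left earthquake cuts a hyperbolic surface along a measured geodesic lamination and slides the pieces according to the transverse measure. By Thurston's \emph{earthquake theorem} \cite{Thu86}, two points of the Teichm\"uller space differ by exactly one left earthquake. Earthquakes are the main tool in Kerckhoff's solution of the Nielsen realization problem \cite{Ker83}, and Mirzakhani \cite{Mir08} related their dynamics to the Teichm\"uller horocycle flow.

For a marked surface, the Teichm\"uller space and the space of laminations are the positive and the tropical points of a cluster variety \cite{FG07}. Both spaces make sense for any mutation class $\bs$ \cite{FG09}. The positive space $\X_\bs(\pos)$ has global coordinates $(X_i^{(v)})_{i\in I}$ for each seed $v$, and the tropical space $\X_\bs(\trop)$ has global coordinates $(x_i^{(v)})_{i\in I}$. The cluster modular group $\Gamma_\bs$ acts on both. Let $\cC^+_{(v)}\subset\X_\bs(\trop)$ be the cone where all the $x_i^{(v)}$ are non-negative. Asaka--Ishibashi--Kano \cite{AIK} defined the \emph{cluster pre-earthquake map} on the union of these cones by
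\begin{equation}\label{eq:pre}
 X_i^{(v)}\big(E_\pre(g,L)\big)=e^{x_i^{(v)}(L)}X_i^{(v)}(g),\qquad L\in\cC^+_{(v)}.
\end{equation}
For a surface this is the earthquake along the arcs of a triangulation. In finite type the cones cover the tropical space, and they proved that $E_\pre(g,-)$ is a homeomorphism onto $\X_\bs(\pos)$ for every $g$.

Their stated goal is an earthquake map for all mutation classes, and they ask for the correct $\Gamma_\bs$-equivariant extension of \eqref{eq:pre}. In infinite mutation type the cones are not dense (see \cite[Section 1.2]{AIK}), so the extension cannot be found by taking limits.

\subsection{Cluster earthquake maps of arbitrary type}
We construct the extension for every mutation class. No reddening sequence or other finiteness condition is assumed, so the theta functions of Gross--Hacking--Keel--Kontsevich \cite{GHKK} may be infinite series.

We call a point of $\X_\bs(\pos)$ \emph{minimal} if all theta functions converge at a lift of it to the $\mathcal{A}$-variety with principal coefficients, and no other point with the same coefficients makes all of them weakly smaller (Definition \ref{def:minimal}). This is modeled on Thurston's theorem that one cannot shorten all closed geodesics of a closed hyperbolic surface \cite{Thu98}. Let $\cB_\bs$ be the interior of the set of minimal points.

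\begin{thm}[Earthquake theorem]\label{main}
Let $\bs$ be any skew-symmetrizable mutation class.
\begin{enumerate}
\item The open set $\cB_\bs$ is $\Gamma_\bs$-invariant. For each seed $v$ there is $c>0$ such that $\cB_\bs$ contains $\{g\mid X_i^{(v)}(g)<c\text{ for all }i\}$. If $\bs$ is of finite type, then $\cB_\bs=\X_\bs(\pos)$.
\item The cluster scattering diagram defines a continuous $\Gamma_\bs$-equivariant map
\[
 E\colon\cB_\bs\times\X_\bs(\trop)\to\X_\bs(\pos),
\]
which agrees with $E_\pre$ on the cones $\cC^+_{(v)}$.
\item For every $g\in\cB_\bs$, the map
\[
 E(g,-)\colon\X_\bs(\trop)\xrightarrow{\ \sim\ }\X_\bs(\pos)
\]
is a homeomorphism. In the coordinates $x^{(v)}$ and $\log X^{(v)}$ of any seed, it is bi-Lipschitz and preserves the Lebesgue measure.
\end{enumerate}
\end{thm}

Thus every point of $\X_\bs(\pos)$ is reached from $g$ by exactly one earthquake. The theorem does not cover all base points, and no theorem of this generality can:

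\begin{thm}[Section \ref{sec:counter}]\label{counter}
Let $\bs$ be the mutation class of the oriented $4$-cycle with triple arrows, and let $g$ be the point whose coordinates in this seed are all $1$. Then $E_\pre(g,-)$ has no continuous injective extension to $\X_\bs(\trop)$.
\end{thm}

\begin{rem}
We use the max-plus semifield $\trop$, in which $\X_\bs(\trop)$ is the limit of the logarithmic coordinates, as in \cite{GHKK}. The paper \cite{AIK} uses min-plus. In finite type the two tropical spaces are identified by preserving the coordinates on each cone $\cC^+_{(v)}$, and Theorem \ref{main} recovers the earthquake theorem of \cite{AIK}. Theorem \ref{counter} holds in both conventions.
\end{rem}

Here is the idea of the construction. Wall-crossing attaches to a generic tropical point $L$ a formal coordinate system, even when $L$ lies among dense walls. We would like to define the earthquake as the translation by $L$ in these coordinates. The difficulty is convergence at a given real point, and we obtain it from positivity. An averaging argument produces, in every such coordinate system, a point where all theta functions are at most their values at $g$. If $g$ is minimal, equality must hold. This gives real-analytic coordinates on $\cB_\bs$, with estimates that are uniform in $L$. The translations then glue to a Lipschitz map of Jacobian one and degree one, which must be a homeomorphism.

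The convexity of logarithms of positive Laurent expansions plays the role of Kerckhoff's convexity of lengths. It was used in this way by Ishibashi \cite{Ish26} to find fixed points of finite subgroups of $\Gamma_\bs$. Analytic wall-crossing structures were studied by Kontsevich--Soibelman \cite{KS}. To see that $\cB_\bs$ is non-empty, we verify their exponential bound for cluster scattering diagrams in Appendix \ref{app}.

\subsection{Applications}

\subsubsection{The tangent bundle}
Differentiating the earthquakes extends \cite[Theorem 1.2]{AIK} to all types.

\begin{thm}\label{tangent}
The map $dE\colon\cB_\bs\times\X_\bs(\trop)\to T\cB_\bs$ given by $dE(g,L)=\frac{d}{dt}\big|_{t=0^+}E(g,tL)$ is a $\Gamma_\bs$-equivariant isomorphism of topological fiber bundles.
\end{thm}

\subsubsection{Shear coordinates}
The coordinates used in the construction are analogues of the shear coordinates of Thurston and Bonahon \cite{Bon96}. Fix a seed, and use it to regard $L$ as a vector in $\bR^I$.

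\begin{thm}\label{shear}
For each $L$ there is a real-analytic open embedding $\theta_L\colon\cB_\bs\to\bR^I$, preserving the Poisson structure and the volume, such that
\[
 \theta_L(E(g,tL))=\theta_L(g)+tL
\]
for $t\geq0$ as long as the earthquake path stays in $\cB_\bs$.
\end{thm}

In terms of the central charge $Z=\theta_L(g)+\sqrt{-1}\,L$, the earthquake flow is therefore the horocycle flow $Z\mapsto Z+t\operatorname{Im}Z$, as in \cite{Mir08}.

\subsubsection{Asymptotics}
Let $F_{-f_j}$ be the series of the theta function whose $g$-vector is minus the $j$-th basis vector (Section \ref{sec:scat}).

\begin{thm}\label{asymp}
In the coordinates of any seed with exchange matrix $\ve$, we have
\[
 \big|\log X_i(E(g,L))-\log X_i(g)-x_i(L)\big|\leq\sum_{j}|\ve_{ij}|\log F_{-f_j}(g)
\]
for all $g\in\cB_\bs$ and all $L$.
\end{thm}

Hence $E(g,tL)$ converges to $[L]$ in the Thurston compactification as $t\to\infty$, for $L\neq0$. Also, the left-hand side tends to $0$ uniformly in $L$ as all the $X_i(g)$ tend to $0$. These are the counterparts of \cite[Theorems 1.3 and 1.4]{AIK}.

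\subsection{Future topics of research}
We do not determine $\cB_\bs$ explicitly beyond Theorem \ref{main} (1). We also leave open whether, for mutation classes with a reddening sequence, some other extension of $E_\pre(g,-)$ is a homeomorphism at the base points outside $\cB_\bs$. Finally, it would be interesting to lift the central charges above to Bridgeland stability conditions.

\subsection*{Organization of the paper}
Section \ref{sec:scat} recalls scattering diagrams and evaluates them at real points. Section \ref{sec:min} constructs the shear coordinates. Theorem \ref{main} is proved in Section \ref{sec:eq}, Theorems \ref{tangent}--\ref{asymp} in Section \ref{sec:der}, and Theorem \ref{counter} in Section \ref{sec:counter}.

\section{Cluster scattering diagrams}\label{sec:scat}

\subsection{Notation}
Fix a seed with exchange matrix $\ve=(\ve_{ij})_{i,j\in I}$, and put $r=|I|$. Let $d_i$ be the smallest positive integers for which $\ve_{ij}/d_j$ is skew-symmetric. On $N=\bigoplus_i\bZ e_i$ consider the skew form $\{e_i,e_j\}=\ve_{ij}/d_j$. Let $M_\bR$ be the dual of $N_\bR$, and define $p\colon N_\bR\to M_\bR$ by $p(n)=\{n,-\}$. Let $(f_i)$ be the basis dual to $(d_ie_i)$, and $M^\circ$ the lattice it spans. Then $p(N)\subset M^\circ$. We write
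\[
 N^\oplus=\bigoplus_i\bZ_{\geq0}e_i,\qquad \Big|\sum_i n_ie_i\Big|=\sum_i|n_i|,\qquad \|y\|=\max_i|\la e_i,y\ra|\quad(y\in M_\bR).
\]

We identify both $\X_\bs(\pos)$ and $\X_\bs(\trop)$ with $M_\bR$, by $\log X_i=\la e_i,y\ra$ and $x_i=\la e_i,L\ra$. The Poisson bracket of $\log X_i$ and $\log X_j$ is $\{e_i,e_j\}$. The \emph{positive chamber} is the cone $\{x_i>0\text{ for all }i\}$, and the \emph{negative chamber} is its opposite.

Put $[u]_+=\max(u,0)$. The mutation at $k$ replaces the basis by $e'_k=-e_k$ and $e_i'=e_i+[\ve_{ik}]_+e_k$ for $i\ne k$. The corresponding changes of chart on the two spaces are
\begin{equation}\label{eq:mut}
 \mu_k(y)=y+\log(1+e^{\la e_k,y\ra})\,p(d_ke_k),\qquad
 T_k(L)=L+[\la e_k,L\ra]_+\,p(d_ke_k).
\end{equation}
A point of $M_\bR$ is \emph{generic} if it lies on no rational hyperplane $n^\perp$, $0\neq n\in N$.

\subsection{Theta functions}
We use principal coefficients. The monomials are $t^nz^m$ with $n\in N$ and $m\in M^\circ$, and $X^n:=t^nz^{p(n)}$. The following collects what we need from \cite{GHKK}.

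\begin{thm}\label{GHKK}
\begin{enumerate}
\item \emph{(Theorems 1.12, 1.13, 1.28 and Remark 1.29.)} There is a consistent scattering diagram $\fD$ in $M_\bR$, unique up to equivalence, whose incoming walls are $(e_i^\perp,1+X^{e_i})$. It has no other wall in $e_i^\perp$. Each wall is a rational polyhedral cone in $n^\perp$ for some $0\neq n\in N^\oplus$. Its function $G$ is a series in $X^n$ with constant term $1$ and non-negative coefficients. Crossing it from the side $n>0$ fixes $t$ and sends $z^m$ to $z^mG^{\la n_0,m\ra}$, where $n_0$ is the primitive vector of $\bigoplus_i\bZ d_ie_i$ on the ray of $n$.
\item \emph{(Theorem 3.5.)} For $m\in M^\circ$ and generic $L$, the sum over broken lines is a series
\[
 \vartheta_{m,L}=z^mF_{m,L},\qquad F_{m,L}=\sum_{n\in N^\oplus}c_{m,L}(n)X^n,
\]
with $c_{m,L}(n)\geq0$ and $c_{m,L}(0)=1$. The series for different $L$ are related by the path-ordered products of $\fD$.
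\item \emph{(Proposition 6.4.)} We have
\[
 \vartheta_m\vartheta_{m'}=\sum_{n\in N^\oplus}\alpha(m,m';n)\,t^n\vartheta_{m+m'+p(n)},
\]
where $\alpha(m,m';n)$ is the coefficient of $X^n$ in $F_{m,L}F_{m',L}$ for any generic $L$ sufficiently close to $m+m'+p(n)$.
\item \emph{(Theorem 1.24 and Proposition 3.6.)} The map $T_k$ takes $\fD$ to the diagram of the basis $(e'_i)$. The theta functions $\vartheta'$ of the latter satisfy
\[
 t^{[\la d_ke_k,m\ra]_+e_k}\,\vartheta'_{T_km,T_kL}=S(\vartheta_{m,L}).
\]
Here $S$ is the identity if $\la e_k,L\ra<0$, and is the substitution $z^q\mapsto z^q(X^{e_k})^{\la d_ke_k,q\ra}$ otherwise.
\end{enumerate}
\end{thm}

The next lemma is the argument of \cite[Proposition 3.8]{GHKK}.

\begin{lem}\label{lem:sign}
If $c_{\pm f_i,L}(n)\neq0$, then $\pm\la n,L\ra\leq0$. In particular, $F_{f_i,L}=1$ in the positive chamber and $F_{-f_i,L}=1$ in the negative chamber.
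\end{lem}

\begin{proof}
A broken line $\gamma$ for $m$ moves with velocity $-(m+p(\nu))$. The vector $\nu\in N^\oplus$ starts at $0$, and at a bend it increases by a vector that annihilates the bending point. So $\la\nu,\gamma\ra$ is continuous and initially zero, and its derivative is $-\la\nu,m\ra$. For $m=\pm f_i$, the function $\pm\la\nu,\gamma\ra$ is thus non-increasing. At the endpoint we have $\nu=n$ and $\gamma=L$.
\end{proof}

\subsection{Limit chambers}
A \emph{$k$-cell} is a connected component of the complement of the hyperplanes $n^\perp$ with $0<|n|\leq k$. A \emph{limit chamber} is a decreasing sequence $Q=(Q_k)_{k\geq1}$, where $Q_k$ is a $k$-cell. The set $\cQ$ of limit chambers is an inverse limit of finite sets, so it is compact. Put $\overline Q=\bigcap_k\overline{Q_k}$. Every $L$ belongs to some $\overline Q$, and the relation $L\in\overline Q$ is closed. A generic $L$ belongs to exactly one, which we also denote by $L$.

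The coefficient $c_{m,L}(n)$ is constant on each $k$-cell with $k\geq|n|$. Hence $c_{m,Q}(n)$ and $F_{m,Q}$ are defined for all $Q\in\cQ$. We write $+$ for any limit chamber inside the positive chamber, and $F_m=F_{m,+}$.

We evaluate these series at $w\in M_\bR$ by $X^n=e^{\la n,w\ra}$, so that $F_{m,Q}(w)\in[1,\infty]$. For $t\in M_\bR$ and $a\in N_\bR$, put
\[
 \chi^t_{Q,a}(m):=e^{\la a,m\ra}F_{m,Q}(t-p(a))\in(0,\infty].
\]
This is the value of $\vartheta_{m,Q}$ at $z^m=e^{\la a,m\ra}$ and $t^n=e^{\la n,t\ra}$. It is a convex function of $a$, and
\begin{equation}\label{eq:homog}
 \chi^t_{Q,a+b}(m)=e^{\la a,m\ra}\chi^{t-p(a)}_{Q,b}(m).
\end{equation}
Wherever all the $F_{f_i,Q}(w)$ are finite, define
\[
 U_Q(w):=\sum_i\log F_{f_i,Q}(w)\,d_ie_i,\qquad \Phi_Q(w):=w-p(U_Q(w)).
\]
Let $\Omega_Q$ be the interior of this domain.

\begin{lem}\label{lem:Phi}
The set $\Omega_Q$ is convex, and $\Omega_Q+\overline Q\subset\Omega_Q$. On $\Omega_Q$, the map $\Phi_Q$ is real-analytic and Poisson, and $\det D\Phi_Q=1$.
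\end{lem}

\begin{proof}
Convexity and analyticity hold for any power series with non-negative coefficients, and the inclusion follows from Lemma \ref{lem:sign}.

The path-ordered product from $+$ to $Q$ sends $z^{f_i}$ to $z^{f_i}F_{f_i,Q}$. So it acts on $w=\log X$ by the formal map $\Phi_Q$. A single wall acts by $w\mapsto w-\log G(w)\,p(n_0)$, which is a Hamiltonian shear of Jacobian one. Hence the two identities hold as power series in the $e^{\la e_i,w\ra}$. If $\Omega_Q$ is non-empty, they therefore hold when all coordinates of $w$ are very negative, and then on $\Omega_Q$ by analytic continuation.
\end{proof}

\begin{lem}\label{lem:wall}
Suppose that $L$ lies on exactly one rational hyperplane $n^\perp$, with $n\in N^\oplus$. Let $Q^+$ and $Q^-$ be the limit chambers at $L$ on its positive and negative sides, and let $G$ be the product of the functions of the walls through $L$.
\begin{enumerate}
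\item For some $i$ we have $G\leq F_{f_i,Q^-}$ coefficientwise.
\item If $w=t-p(a)$ and $\lambda:=\log G(w)$ is finite, then $\chi^t_{Q^-,a}=\chi^t_{Q^+,a+\lambda n_0}$. In particular, $\Phi_{Q^-}(w)=\Phi_{Q^+}(w-\lambda p(n_0))$ whenever one side is defined.
\end{enumerate}
\end{lem}

\begin{proof}
Grade the monomials $z^q$ by $\la n_0,q\ra$, so that $G$ has degree $0$. The parts of degree $d$ satisfy
\[
 \vartheta^{(d)}_{m,Q^-}=G^d\vartheta^{(d)}_{m,Q^+}\quad(d\geq0),\qquad
 \vartheta^{(d)}_{m,Q^+}=G^{-d}\vartheta^{(d)}_{m,Q^-}\quad(d<0).
\]
Taking $m=f_i$ with $\la n_0,f_i\ra>0$ gives (1). All the series in these identities have non-negative coefficients, so the identities can be evaluated and summed over $d$. This gives the first claim in (2), and the second is the case $m=f_i$.
\end{proof}

If neither $n$ nor $-n$ lies in $N^\oplus$, then $n^\perp$ contains no wall and $F_{m,Q^+}=F_{m,Q^-}$.

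\section{Minimal points and shear coordinates}\label{sec:min}

\subsection{Characters}
A \emph{character over $t\in M_\bR$} is a function $\chi\colon M^\circ\to(0,\infty)$ with $\chi(0)=1$ and
\begin{equation}\label{eq:char}
 \chi(m)\chi(m')=\sum_{n\in N^\oplus}\alpha(m,m';n)\,e^{\la n,t\ra}\chi(m+m'+p(n)).
\end{equation}
By Theorem \ref{GHKK} (3) and positivity, $\chi^t_{Q,a}$ is a character as soon as all its values are finite. Since $\alpha(m,m';0)=1$, this is so once the values at the $\pm f_i$ are finite. The next lemma is our source of convergence.

\begin{lem}\label{lem:dominate}
For every character $\chi$ over $t$ and every $Q\in\cQ$, there exists $a\in N_\bR$ such that $\chi^t_{Q,a}\leq\chi$.
\end{lem}

\begin{proof}
Put $h=\log\chi$. The term $n=0$ of \eqref{eq:char} shows that $h$ is subadditive, so
\[
 -h(-f_i)\leq h(q+f_i)-h(q)\leq h(f_i)\qquad(q\in M^\circ).
\]
Fix $k$. Choose lattice cubes $R_j\subset M^\circ\cap Q_k$ of side $j$, at distance at least $j$ from the boundary of the cone $Q_k$. After passing to a subsequence, the average of $h(q+f_i)-h(q)$ over $q\in R_j$ converges for each $i$. Write the limit as $\la a_k,f_i\ra$. The increments of $h$ are bounded, so translating the cubes by a fixed vector does not change these limits. Hence, for every $m\in M^\circ$, the average of $h(q+m)-h(q)$ over $R_j$ tends to $\la a_k,m\ra$.

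Fix $m$. For large $j$, the points $q+m+p(n)$ with $q\in R_j$ and $|n|\leq k$ all lie in $Q_k$. Theorem \ref{GHKK} (3) then gives $\alpha(m,q;n)\geq c_{m,Q}(n)$. By \eqref{eq:char},
\[
 h(m)\geq\log\sum_{|n|\leq k}c_{m,Q}(n)\exp\big(\la n,t\ra+h(q+m+p(n))-h(q)\big).
\]
Average over $q\in R_j$, use the convexity of the logarithm of a sum of exponentials, and let $j\to\infty$. We get
\[
 \chi(m)\geq\sum_{|n|\leq k}c_{m,Q}(n)\exp\big(\la n,t\ra+\la a_k,m+p(n)\ra\big).
\]
The vectors $a_k$ are bounded, and any limit point of them has the required property.
\end{proof}

\begin{dfn}\label{def:minimal}
A point $y\in M_\bR$ is \emph{minimal} if $F_m(y)<\infty$ for all $m\in M^\circ$, and $b=0$ is the only vector of $N_\bR$ with $\chi^y_{+,b}\leq\chi^y_{+,0}$. We denote by $\cB$ the interior of the set of minimal points.
\end{dfn}

By \eqref{eq:homog}, the pair $(y,0)$ may be replaced here by any $(t,a)$ with $t-p(a)=y$. Each $F_m$ is finite and convex on $\cB$, hence continuous there.

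\begin{prop}\label{prop:nonempty}
The set $\cB$ contains every point whose coordinates are sufficiently negative. In finite type, $\cB=M_\bR$.
\end{prop}

\begin{proof}
We have $F_{f_i}=1$, and the series $F_{-f_i}$ converge near $X=0$ by Proposition \ref{prop:conv}. So all the $F_m(y)$ are finite when the coordinates of $y$ are sufficiently negative. If $\chi^y_{+,b}\leq\chi^y_{+,0}$, then convexity gives
\[
 \pm\la b,f_i\ra\leq\log F_{\pm f_i}(y)-\log F_{\pm f_i}(y-p(b))\leq\big\la\nabla\log F_{\pm f_i}(y),p(b)\big\ra.
\]
The gradients tend to $0$ as the coordinates of $y$ tend to $-\infty$. This forces $b=0$.

In finite type the cluster cones form a complete fan, and $\fD$ has finitely many walls, with polynomial functions. If $m$ lies in a cluster cone $\cC$, then $F_{m,L}=1$ for generic $L\in\cC$ \cite[Corollary 3.9]{GHKK}. Fix $y$, and let $\xi(m)$ be the gradient of $b\mapsto\log\chi^y_{+,b}(m)$ at $b=0$. By Lemma \ref{lem:wall}, we have $\log\chi^y_{+,b}(m)=\la a_\cC(b),m\ra$ for $m\in\cC$, where $a_\cC$ is a composition of shears of Jacobian one. So $\xi$ extends to a continuous self-map of $M_\bR$ which is linear of determinant one on each cone. Such a map has positive degree, and so it is onto. Now $\chi^y_{+,b}\leq\chi^y_{+,0}$ implies $\la b,\xi(m)\ra\leq0$ for all $m$ by convexity. Hence $b=0$.
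\end{proof}

\subsection{Shear coordinates}

\begin{prop}\label{prop:chart}
For $y\in\cB$ and $Q\in\cQ$, there is a unique $a\in N_\bR$ with $\chi^y_{Q,a}\leq\chi^y_{+,0}$, and equality holds for it. The point
\[
 \theta_Q(y):=y-p(a)
\]
depends continuously on $(Q,y)$. The map $\theta_Q\colon\cB\to\Omega_Q$ is an open embedding, $\Phi_Q\circ\theta_Q=\mathrm{id}$, and
\begin{equation}\label{eq:apriori}
 F_{f_i,Q}(\theta_Q(y))\leq F_{-f_i}(y).
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{lem:dominate} gives such an $a$. For any such $a$, the function $\chi^y_{Q,a}$ is a character. So the same lemma, applied to the positive chamber, gives $b$ with
\[
 \chi^y_{+,b}\leq\chi^y_{Q,a}\leq\chi^y_{+,0}.
\]
Minimality forces $b=0$, and equality follows.

The vectors $a$ in question therefore form a convex set on which each $\chi^y_{Q,a}(m)$ is constant. This function is a positive combination of exponentials of linear functions of $a$, one of which is $e^{\la a,m\ra}$. By strict convexity of the exponential, $\la a,m\ra$ is constant on the set. As $m$ is arbitrary, $a$ is unique.

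We have $e^{\pm\la a,f_i\ra}\leq F_{\pm f_i}(y)$, so $a$ is locally bounded. The inequalities $\chi^y_{Q,a}(m)\leq F_m(y)$ pass to limits of $(Q,y,a)$ by Fatou's lemma. Continuity now follows from uniqueness.

The equalities at $m=f_i$ say that $a=-U_Q(\theta_Q(y))$. This gives $\Phi_Q\circ\theta_Q=\mathrm{id}$ and \eqref{eq:apriori}. So $\theta_Q$ is injective, and it is open by invariance of domain. In particular its image lies in $\Omega_Q$.
\end{proof}

\begin{lem}\label{lem:uniform}
Let $K\subset\cB$ be compact. There are $\delta,c,C>0$ with the following properties, for all $y,y'\in K$ and $Q,Q'\in\cQ$. Put
\[
 W_Q(y):=\{\theta_Q(y)+L+u\mid L\in\overline Q,\ \|u\|<\delta\}.
\]
\begin{enumerate}
\item We have $W_Q(y)\subset\Omega_Q$. On this set, $\Phi_Q-\mathrm{id}$ and its first two derivatives are bounded by $C$.
\item If $Q_k=Q'_k$, then $\Phi_Q-\Phi_{Q'}$ and its derivative are bounded by $Ce^{-ck}$ on $W_Q(y)\cap W_{Q'}(y')$.
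\item If $Q_k=Q'_k$, then $\|\theta_Q(y)-\theta_{Q'}(y)\|\leq Ce^{-ck}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\eta>0$ so that the closed $\eta$-neighborhood $K'$ of $K$ lies in $\cB$. By compactness and injectivity, there is $\delta>0$ such that $\|\theta_Q(y'')-\theta_Q(y)\|>2\delta$ for all $Q$ whenever $y\in K$ and $\|y''-y\|=\eta$. Since $\theta_Q$ is open, $\theta_Q(K')$ contains the closed ball of radius $2\delta$ about $\theta_Q(y)$.

Apply \eqref{eq:apriori} at the point of this ball obtained by adding $2\delta$ to every coordinate of the center. Together with Lemma \ref{lem:sign}, it gives
\[
 \sum_nc_{f_i,Q}(n)\,e^{\la n,w\ra}e^{\delta|n|}\leq\max_{K'}F_{-f_i}\qquad(w\in W_Q(y)).
\]
Since $F_{f_i,Q}\geq1$, this proves (1). It also proves (2), because $c_{f_i,Q}(n)=c_{f_i,Q'}(n)$ for $|n|\leq k$.

By (1) and $\det D\Phi_Q=1$, the map $\Phi_Q$ is uniformly bi-Lipschitz on a ball of uniform radius about $\theta_Q(y)$. For large $k$, the point $w'=\theta_{Q'}(y)$ lies in that ball, by uniform continuity on $\cQ\times K$. By (2),
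\[
 \|\Phi_Q(w')-\Phi_Q(\theta_Q(y))\|=\|\Phi_Q(w')-\Phi_{Q'}(w')\|\leq Ce^{-ck}.
\]
This proves (3), after enlarging $C$.
\end{proof}

\section{Cluster earthquake maps}\label{sec:eq}

\subsection{Gluing the translations}
For $y\in\cB$ and $L\in\overline Q$, put
\[
 E_Q(y,L):=\Phi_Q(\theta_Q(y)+L),\qquad D_Q(y,L):=D\Phi_Q(\theta_Q(y)+L).
\]
By Lemma \ref{lem:uniform}, both are continuous functions of $(Q,y,L)$.

\begin{prop}\label{prop:glue}
The point $E(y,L):=E_Q(y,L)$ does not depend on the choice of $Q$ with $L\in\overline Q$. The map $E\colon\cB\times M_\bR\to M_\bR$ is continuous. For each $y$, the map $E(y,-)$ is Lipschitz, and it is differentiable at every generic $L$, with derivative $D_L(y,L)$.
\end{prop}

\begin{proof}
Fix $y$. Let $L_0,L_1$ be generic points such that each point $L_s=(1-s)L_0+sL_1$ of the segment lies on at most one rational hyperplane. Almost all pairs have this property. Let $Q(s\pm)$ be the limit chamber whose $k$-cell contains $L_{s\pm\epsilon}$ for all small $\epsilon>0$.

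We first show that
\begin{equation}\label{eq:twosides}
 E_{Q(s-)}(y,L_s)=E_{Q(s+)}(y,L_s).
\end{equation}
This is clear unless we are in the situation of Lemma \ref{lem:wall}, with $L=L_s$. In that case put $w=\theta_{Q^-}(y)$. By part (1) of the lemma, $\lambda=\log G(w)$ is finite. By part (2) and the uniqueness in Proposition \ref{prop:chart}, $\theta_{Q^+}(y)=w-\lambda p(n_0)$. Since $\la n,L_s\ra=0$, we have $G(w+L_s)=G(w)$. So part (2) at the point $w+L_s$ gives \eqref{eq:twosides}. Denote the common value by $e(s)$.

Let $k$ be large. Cut $[0,1]$ at the crossings with the hyperplanes $n^\perp$, $|n|\leq k$, and cut it further into intervals of length at most $1/k$. There are $O(k^r)$ intervals. For one of them, $[s,s']$, the limit chambers $Q=Q(s+)$ and $Q'=Q(s'-)$ have the same $k$-cell. The point $\theta_{Q'}(y)+L_{s'}$ lies in $W_Q(y)\cap W_{Q'}(y)$. So Lemma \ref{lem:uniform} gives
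\begin{align*}
 e(s')&=\Phi_Q(\theta_Q(y)+L_{s'})+O(e^{-ck})\\
 &=e(s)+(s'-s)\,D_Q(y,L_s)(L_1-L_0)+O\big((s'-s)^2+e^{-ck}\big).
\end{align*}
The errors add up to $O(1/k+k^re^{-ck})$. Letting $k\to\infty$, we conclude that
\begin{equation}\label{eq:mean}
 e(1)-e(0)\in\overline{\operatorname{conv}}\,\{D_Q(y,L_s)(L_1-L_0)\mid 0\leq s\leq1,\ L_s\in\overline Q\}.
\end{equation}
In particular, $\|e(1)-e(0)\|\leq C'\|L_1-L_0\|$ for a constant $C'$ that depends only on $y$.

Now let $L\in\overline Q$ and $L'\in\overline{Q'}$. We can choose pairs $(L_0,L_1)\in Q_k\times Q'_k$ as above that converge to $(L,L')$ as $k\to\infty$. Hence
\[
 \|E_Q(y,L)-E_{Q'}(y,L')\|\leq C'\|L-L'\|.
\]
So $E(y,-)$ is well defined and Lipschitz. Joint continuity follows from that of $E_Q$ and the compactness of $\cQ$.

Finally, let $L_0$ be generic. As $L\to L_0$, every $Q$ with $L\in\overline Q$ tends to the limit chamber of $L_0$. The relation \eqref{eq:mean} holds for almost every $L_1$, so it gives differentiability at $L_0$ with the stated derivative.
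\end{proof}

\begin{thm}\label{thm:homeo}
For $y\in\cB$, the map $E(y,-)\colon M_\bR\to M_\bR$ is a bi-Lipschitz homeomorphism that preserves the Lebesgue measure.
\end{thm}

\begin{proof}
If $r=1$, then $p=0$ and $E(y,L)=y+L$. Let $r\geq2$, and write $H=E(y,-)$. This map is Lipschitz, and $\det DH=1$ almost everywhere by Lemma \ref{lem:Phi}. So $H$ is a non-constant quasiregular map. By Reshetnyak's theorem, every such map is open \cite[Chapter I]{Ric93}.

By Lemma \ref{lem:uniform} (1), $H$ is at bounded distance from the identity. So it is proper of degree one, and in particular onto. For a proper Lipschitz map, the degree equals the sum of the signs of the Jacobian over the preimages of almost every point. Hence almost every point has exactly one preimage. If two distinct points had the same image, openness would give an open set of points with at least two preimages. Thus $H$ is a homeomorphism, and it preserves the measure by the area formula.

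The inverse of a quasiconformal map is quasiconformal \cite[Chapter II]{Ric93}. So $H^{-1}$ is locally in $W^{1,r}$, with derivative $(DH)^{-1}\circ H^{-1}$ almost everywhere. This derivative is bounded, because $DH$ is bounded and has determinant one. Hence $H^{-1}$ is Lipschitz.
\end{proof}

\subsection{Independence of the seed}
We mark with a prime the objects constructed from the mutated basis $(e'_i)$.

\begin{prop}\label{prop:mutation}
We have $\cB'=\mu_k(\cB)$ and $E'(\mu_k(y),T_kL)=\mu_k(E(y,L))$.
\end{prop}

\begin{proof}
Let $L$ be generic, and let $T$ be the linear map that agrees with $T_k$ near $L$. Fix $t$. Put $a'=a$ if $\la e_k,L\ra<0$, and $a'=a-\la e_k,t-p(a)\ra\,d_ke_k$ otherwise. Then $a\mapsto a'$ is a bijection of $N_\bR$, and Theorem \ref{GHKK} (4) says that
\begin{equation}\label{eq:mutchi}
 t-p(a')=T(t-p(a)),\qquad \chi^t_{L,a}(m)=\kappa(m)\,\chi'^{\,t}_{T_kL,a'}(T_km).
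\end{equation}
Here $\kappa(m)=\exp([\la d_ke_k,m\ra]_+\la e_k,t\ra)$ does not depend on $L$ or $a$.

The positive chamber of the new basis is adjacent to the old one across the wall $(e_k^\perp,1+X^{e_k})$. Apply \eqref{eq:mutchi} in that chamber, and apply Lemma \ref{lem:wall} to that wall. We obtain a bijection $a\mapsto a^\circ$ of $N_\bR$ such that
\begin{equation}\label{eq:mutplus}
 t-p(a)=\mu_k(t-p(a^\circ)),\qquad \chi^t_{+,a^\circ}(m)=\kappa(m)\,\chi'^{\,t}_{+,a}(T_km).
\end{equation}
Therefore $y$ is minimal if and only if $\mu_k(y)$ is minimal for the new basis. This proves the first claim.

By \eqref{eq:homog}, \eqref{eq:mutchi}, \eqref{eq:mutplus} and the uniqueness in Proposition \ref{prop:chart}, we have $\theta'_{T_kL}\circ\mu_k=T\circ\theta_L$ on $\cB$. Hence
\[
 \Phi'_{T_kL}\circ T=\mu_k\circ\Phi_L
\]
on the open set $\theta_L(\cB)$. Both sides are real-analytic on the convex set $\Omega_L\cap T^{-1}(\Omega'_{T_kL})$, so they agree on all of it. This set contains $\theta_L(y)+L$, by Lemma \ref{lem:Phi} for the two bases. Evaluating there gives the second claim for generic $L$. The general case follows by continuity.
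\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The construction of $\cB$ and $E$ depends only on the exchange matrix, and it is compatible with relabeling. By Proposition \ref{prop:mutation}, it is also compatible with mutation. So it defines $\cB_\bs$ and $E$ independently of the seed. An element of $\Gamma_\bs$ replaces a seed by another with the same exchange matrix. Hence $\cB_\bs$ is invariant and $E$ is equivariant.

To compute $E$ on $\cC^+_{(v)}$, use the seed $v$. Then $\theta_+$ and $\Phi_+$ are the identity, so $E(y,L)=y+L$. This is \eqref{eq:pre}. The remaining assertions are Propositions \ref{prop:nonempty} and \ref{prop:glue} and Theorem \ref{thm:homeo}.
\end{proof}

\section{Derivatives and asymptotic behavior}\label{sec:der}

\begin{proof}[Proof of Theorem \ref{tangent}]
For $L\in\overline Q$ we have $dE(y,L)=D\Phi_Q(\theta_Q(y))L$. As before, this is continuous in $(y,L)$. It is equivariant because $E$ is.

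For fixed $y$, the map $dE(y,-)$ is the pointwise limit of the maps $L\mapsto(E(y,tL)-y)/t$ as $t\to0^+$. All of these are bi-Lipschitz with the same constants as $E(y,-)$. So $dE(y,-)$ is a bi-Lipschitz embedding of $M_\bR$ into itself. Its image is closed, and it is open by invariance of domain. Thus $dE$ is a fiber-preserving continuous bijection between manifolds of the same dimension, hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shear}]
Choose $Q$ with $L\in\overline Q$, and put $\theta_L=\theta_Q$. This map is a local inverse of $\Phi_Q$. By Lemma \ref{lem:Phi}, it is real-analytic and preserves the Poisson structure and the volume.

Suppose that $E(y,sL)\in\cB$ for $0\leq s\leq t$. The paths $\theta_Q(E(y,sL))$ and $\theta_Q(y)+sL$ in $\Omega_Q$ start at the same point. They have the same image under the local diffeomorphism $\Phi_Q$, so they coincide.
\end{proof}

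\begin{proof}[Proof of Theorem \ref{asymp}]
For $L\in\overline Q$ and $w=\theta_Q(y)$, we have
\[
 E(y,L)-y-L=p\big(U_Q(w)-U_Q(w+L)\big).
\]
By Lemma \ref{lem:sign} and \eqref{eq:apriori}, $1\leq F_{f_j,Q}(w+L)\leq F_{f_j,Q}(w)\leq F_{-f_j}(y)$. The claim follows, since $\la e_i,p(d_je_j)\ra=-\ve_{ij}$.
\end{proof}

\section{A base point without an earthquake theorem}\label{sec:counter}

We prove Theorem \ref{counter}. The exchange matrix is skew-symmetric, with
\[
 \ve_{12}=\ve_{23}=\ve_{34}=\ve_{41}=3,\qquad \ve_{13}=\ve_{24}=0.
\]
The mutations at $1$ and $3$, followed by the permutation $(1\,2)(3\,4)$, reproduce this matrix. They give an element $\phi\in\Gamma_\bs$ that acts by
\[
 \phi(y)=\big(y_2+3\psi(y_1)-3\psi(-y_3),\ -y_1,\ y_4+3\psi(y_3)-3\psi(-y_1),\ -y_3\big).
\]
On the positive space, $y_i=\log X_i$ and $\psi(u)=\log(1+e^u)$. On the tropical space, $\psi(u)$ is $\max(u,0)$ or $\min(u,0)$, according to the convention. The base point $g$ is $y=0$, and it is fixed by $\phi$.

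Let $s_j$ and $\Delta_j$ be the values of $y_1+y_3$ and $y_1-y_3$ at $\phi^j(y)$. The four numbers $s_j,s_{j-1},\Delta_j,\Delta_{j-1}$ are linear coordinates of $\phi^j(y)$. In all cases $\psi(u)-\psi(-u)=u$. Putting $h(u)=\psi(u)+\psi(-u)$, we therefore get
\begin{equation}\label{eq:rec}
 s_{j+1}+s_{j-1}=3s_j,\qquad
 \Delta_{j+1}+\Delta_{j-1}=3h\Big(\frac{s_j+\Delta_j}2\Big)-3h\Big(\frac{s_j-\Delta_j}2\Big).
\end{equation}
Define $u_{-1}=0$, $u_0=1$ and $u_{j+1}=3u_j-u_{j-1}$. Note that $u_{j+1}\geq2u_j$. Consider the points $L=(2,1,0,1)$ and $L'=(1,1,1,1)$ of the initial cone, and put
\[
 L_k=u_k^{-1}\phi^k(L),\qquad L'_k=u_k^{-1}\phi^k(L').
\]
These points lie in the union of the cones $\cC^+_{(v)}$.

\smallskip
\noindent\textbf{The tropical orbits.} Here $h(u)=\pm|u|$. For both $L$ and $L'$, we have $s_j=2(u_j+u_{j-1})$ for $j\geq0$. For $L'$ we have $\Delta_j=0$. For $L$ we have $\Delta_{-1}=0$ and $\Delta_0=2$, and the right-hand side of the second recursion is $\pm3\Delta_j$ as long as $|\Delta_j|\leq s_j$. By induction, $\Delta_j=2(\pm1)^ju_j$. So the sequences $L_k$ and $L'_k$ are bounded, and their coordinates $x_1-x_3$ differ by $2$ in absolute value. Along a subsequence, they converge to two distinct points.

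\smallskip
\noindent\textbf{The positive orbits.} The map $E_\pre$ is equivariant and $\phi(g)=g$. Hence the logarithmic coordinates of $E_\pre(g,L_k)$ and $E_\pre(g,L'_k)$ are $\phi^k(L/u_k)$ and $\phi^k(L'/u_k)$, where $\phi$ now acts on the positive space. Both orbits have $s_j=2(u_j+u_{j-1})/u_k$, so that $\sum_{0\leq j<k}s_j\leq4$. The second orbit has $\Delta_j=0$.

Now $h'(u)=\tanh(u/2)$ is odd and $\frac12$-Lipschitz. Therefore
\[
 \Big|h\Big(\frac{s+\Delta}2\Big)-h\Big(\frac{s-\Delta}2\Big)\Big|
 =\Big|\int_{-\Delta/2}^{\Delta/2}\Big(h'\Big(\frac s2+\tau\Big)-h'(\tau)\Big)d\tau\Big|\leq\frac{|s|\,|\Delta|}4.
\]
By \eqref{eq:rec}, the first orbit satisfies
\[
 \max(|\Delta_k|,|\Delta_{k-1}|)\leq\frac2{u_k}\prod_{0\leq j<k}\Big(1+\frac34s_j\Big)\leq\frac{2e^3}{u_k}.
\]
Thus the distance between $E_\pre(g,L_k)$ and $E_\pre(g,L_k')$ tends to $0$. Any continuous extension of $E_\pre(g,-)$ takes the same value at the two distinct limit points found above. This proves Theorem \ref{counter}.\qed

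\appendix
\section{Convergence near the origin}\label{app}

\begin{prop}\label{prop:conv}
For every exchange matrix, the power series $F_{-f_i}$ converge on a polydisc about $X=0$.
\end{prop}

Let $\xi_n$ be the derivation $z^m\mapsto\la n,m\ra X^nz^m$. Then $[\xi_n,\xi_{n'}]=-\{n,n'\}\xi_{n+n'}$. The wall-crossing at a general point $L$ of a rational hyperplane has the form $\exp(\sum_n\beta_n(L)\xi_n)$, where $n$ runs over the normal vectors in $N^\oplus$. The incoming wall $e_i^\perp$ has the coefficients $J_{ke_i}=(-1)^{k-1}d_i/k^2$.

\begin{lem}\label{lem:exp}
There is a constant $C$ such that $|\beta_n(L)|\leq C^{|n|}$ for all $n$ and $L$.
\end{lem}

\begin{proof}
We use the perturbation method of Gross--Pandharipande--Siebert \cite{GPS}; for arbitrary dimension see \cite[Appendix C]{GHKK} and \cite[Section 4]{AB22}. We then compare with a count of stable spanning trees, of the kind that appears in \cite{RSW}.

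\smallskip
\noindent\emph{Step 1: perturbation.} The coefficient $\beta_n(L)$ is a polynomial in the incoming data $J$. Polarizing it gives
\begin{equation}\label{eq:polar}
 \beta_n(L)=\sum_{\ell\geq1}\frac1{\ell!}\sum_{\gamma_1+\dots+\gamma_\ell=n}J_{\gamma_1}\cdots J_{\gamma_\ell}\ \omega(\gamma_1,\dots,\gamma_\ell;L).
\end{equation}
Here $\gamma_a=k_ae_{i_a}$ with $k_a\geq1$. The number $\omega$ is the coefficient of $u_1\cdots u_\ell\,\xi_n$ in the consistent diagram over $\bQ[u_1,\dots,u_\ell]/(u_a^2)$ with incoming walls $(\gamma_a^\perp,\exp(u_a\xi_{\gamma_a}))$.

Move these walls to the hyperplanes $\zeta_a:=\la\gamma_a,-\ra+\eta_a=0$, with the $\eta_a$ generic. For $S\subset\{1,\dots,\ell\}$, let $\gamma_S$ and $\zeta_S$ be the sums over $S$, and put $H_S=\{\zeta_S=0\}$. In the consistent completion, the term $(\prod_{a\in S}u_a)\xi_{\gamma_S}$ occurs only on $H_S$. Let $\omega_S(P)$ be its coefficient at a general point $P\in H_S$. The unperturbed diagram is the asymptotic diagram of the perturbed one. So $\omega(\gamma_1,\dots,\gamma_\ell;L)$ is a value of $\omega_{\{1,\dots,\ell\}}$.

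We have $\omega_{\{a\}}=1$. For $|S|\geq2$, the walls arise from commutators at the joints $H_{S_1}\cap H_{S_2}$ with $S=S_1\sqcup S_2$, and they leave these joints in the direction $-p(\gamma_S)$. Hence
\begin{equation}\label{eq:omega}
 |\omega_S(P)|\leq\sum|\{\gamma_{S_1},\gamma_{S_2}\}|\,|\omega_{S_1}(P')|\,|\omega_{S_2}(P')|.
\end{equation}
The sum is over the unordered splittings for which the ray $P+\pos\,p(\gamma_S)$ crosses $H_{S_1}$, and $P'$ is the crossing point.

\smallskip
\noindent\emph{Step 2: stable trees.} Let $T$ be a tree with vertex set $S$. Removing an edge $ab$ splits $S$ into $S_a\ni a$ and $S_b\ni b$. Call $T$ \emph{stable} at $P\in H_S$ if $\{\gamma_a,\gamma_b\}\,\zeta_{S_a}(P)>0$ for every edge. Put
\[
 \tau_S(P)=\sum_{T\text{ stable at }P}\ \prod_{ab\in T}|\{\gamma_a,\gamma_b\}|\ \geq0.
\]
When $P$ crosses $H_{S_1}$ at a general point $P'$, the trees that change stability are those with exactly one edge between $S_1$ and $S_2$ and whose two parts are stable at $P'$. So the value of $\tau_S$ on the side $\zeta_{S_1}>0$ minus its value on the other side is
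\[
 \sum_{a\in S_1,\,b\in S_2}\{\gamma_a,\gamma_b\}\,\tau_{S_1}(P')\tau_{S_2}(P')=\{\gamma_{S_1},\gamma_{S_2}\}\,\tau_{S_1}(P')\tau_{S_2}(P').
\]
The derivative of $\zeta_{S_1}$ in the direction $-p(\gamma_S)$ is $\{\gamma_{S_1},\gamma_{S_2}\}$. Moving in this direction, $\tau_S$ therefore increases by $|\{\gamma_{S_1},\gamma_{S_2}\}|\,\tau_{S_1}\tau_{S_2}$ at each crossing. Comparing with \eqref{eq:omega}, we get $|\omega_S|\leq\tau_S$ by induction on $|S|$.

\smallskip
\noindent\emph{Step 3: counting.} Let $B\geq1$ bound all the $|\{e_i,e_j\}|$ and all the $d_i$. By Cayley's formula,
\[
 |\omega(\gamma_1,\dots,\gamma_\ell;L)|\leq B^{\ell-1}\sum_T\prod_ak_a^{\deg_Ta}=B^{\ell-1}|n|^{\ell-2}\prod_ak_a.
\]
Also $|J_{\gamma_a}|\leq B/k_a^2$, and the inner sum in \eqref{eq:polar} has at most $r^\ell2^{|n|}$ terms. Hence
\[
 |\beta_n(L)|\leq2^{|n|}\sum_{\ell}\frac{(rB^2|n|)^\ell}{\ell!}\leq\big(2e^{rB^2}\big)^{|n|}.\qedhere
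\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
The passage from an exponential bound to analyticity is as in \cite[Section 3.8]{KS}. By Lemma \ref{lem:sign}, $z^{-f_i}F_{-f_i}$ is the image of $z^{-f_i}$ under the path-ordered product along a general segment from the negative chamber to the positive one. This segment crosses each hyperplane at most once.

Keep only the terms with $|n|\leq k$. The product becomes a finite composition of maps
\[
 z^m\mapsto z^m\exp\big(\pm\beta_n\la n,m\ra X^n\big),
\]
in which each $n$ occurs at most once. By Lemma \ref{lem:exp}, there is $\rho>0$, independent of $k$, such that
\[
 \sum_n|\beta_n|\,|\la n,m\ra|\,\rho^{|n|}\leq\log2
\]
for $m=-f_i$ and for all $m=p(e_j)$. Starting in the complex polydisc $|X_j|\leq\rho/2$, all the partial compositions therefore stay in $|X_j|\leq\rho$. So the composition multiplies $z^{-f_i}$ by a holomorphic function that is bounded by $2$ on the smaller polydisc. This function agrees with $F_{-f_i}$ up to degree $k$. Cauchy's estimates give $c_{-f_i,+}(n)\leq2(2/\rho)^{|n|}$ for all $n$.
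\end{proof}

\end{document}
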